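\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Theorem (Main Result)}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\les}{\preccurlyeq}
\newcommand{\df}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of nullarity for {\L}ukasiewicz unification]{A short proof that {\L}ukasiewicz unification with a bounded number of variables is nullary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Abbadini and L.~Spada proved that the unification type of {\L}ukasiewicz logic stays nullary when problems are limited to $m\geq 2$ variables and solutions to $n\geq 2$ variables. We give a short proof of their theorem. Working at a boundary point of the cube whose free coordinates are irrational, we improve a given unifier by two explicit formulas. No triangulations, denominators or extension theorems for rational polyhedra are needed.
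\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

To unify two terms is to find a substitution under which they become equal. The task underlies resolution theorem proving \cite{Robinson}, and its version modulo an equational theory is a subject of its own \cite{BaaderSnyder}. Modulo a theory, a solvable problem need not have a best solution, and the \emph{unification type} records how badly this can fail. The worst type, called \emph{nullary}, occurs when some solution is not an instance of any maximally general one.

This paper concerns {\L}ukasiewicz logic, the propositional logic with truth values in $[0,1]$ whose algebraic models are the MV-algebras \cite{CDM}. Marra and Spada \cite{MS} showed that its type is nullary. Their increasingly general solutions use more and more variables, and they conjectured that the type remains nullary when the number of variables is bounded \cite[p.~210]{MS}. Abbadini, Di Stefano and Spada \cite{ADS} showed that for each bound $n\geq 2$ the type is infinitary or nullary. Abbadini and Spada \cite{AS} then settled the conjecture in the following form, which we prove anew.

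\begin{mtheorem}
Let $m,n\in\{2,3,\dots\}\cup\{\aleph_0\}$. If problems may use at most $m$ variables and solutions at most $n$ variables, then the unification type of {\L}ukasiewicz logic is nullary.
\end{mtheorem}

As in \cite{AS}, one problem and one solution serve for all $m$ and $n$.

\begin{fact}
Let $n\geq 2$, and let $\iota$ be the unifier $x_1\mapsto y$, $x_2\mapsto 0$ of the problem
\begin{equation}\label{eq:problem}
x_1\lor x_2\lor\lnot x_1\lor\lnot x_2\approx 1.
\end{equation}
Among the unifiers of \eqref{eq:problem} in at most $n$ variables, none that is more general than $\iota$ is maximal.
\end{fact}

The outline of the argument comes from the three papers just mentioned. The problem \eqref{eq:problem} describes the boundary $\B$ of the unit square, and its unifiers lift along the universal covering $\R\to\B$ to piecewise affine functions $f$ on a cube; this is due to \cite{MS}. Unifiers are told apart by the length of the range of $f$, as in \cite{ADS}. From \cite{AS} we take the choice of $\iota$, the use of the vertices of the cube, and the following plan. One pushes part of the boundary of the cube inwards along the level sets of $f$, obtaining a non-surjective map $\alpha$ with $f\circ\alpha=f$. One then changes $f$ outside the image of $\alpha$, obtaining a function $g$ with a longer range.

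The difficulty is to construct $\alpha$ and $g$ with \emph{integer} coefficients. In \cite[Section~4]{AS}, the only earlier proof we know of, this takes six lemmas and a theorem. One finds a boundary point and an interior point of a simplex that have the same denominator and lie on the same level set, refines to regular triangulations, and extends maps from their vertices. Our contribution is to replace all of this by the formulas
\[
\alpha(x)=x+h(x)\,w,\qquad g=f+N\,h'.
\]
Here $w$ is an integer vector, $N$ is a large integer, and $h$ and $h'$ are small bumps, so integrality is automatic. The bumps are centred at a generic point of a facet. Such a point has two advantages: $f$ is affine near it, and affine functions with integer coefficients take arbitrarily small positive values at it.

Sections~\ref{s:unification} and~\ref{s:lukasiewicz} recall the definitions and translate them into statements about functions on cubes. Section~\ref{s:notch} constructs $\alpha$. Section~\ref{s:covering} constructs $g$ and concludes. We use no result of \cite{MS,ADS,AS}. The only theorems we quote are those of Chang and McNaughton, the density modulo $1$ of the multiples of an irrational number, and the lifting property of covering maps.

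\section{Unification}\label{s:unification}

Terms are built from variables with the MV-algebraic operations $\oplus$, $\lnot$ and $0$. We abbreviate $1\df\lnot 0$ and $x\lor y\df\lnot(\lnot x\oplus y)\oplus y$. Let $T_Y$ be the set of terms with variables in $Y$, and write $s\approx_E t$ if the equation $s\approx t$ holds in all MV-algebras. A \emph{substitution} is a map $\sigma\colon X\to T_Y$, extended to $T_X$ in the usual way.

A \emph{unification problem} consists of a finite set $X$ of variables and a finite set $S$ of equations in these variables. A \emph{unifier} is a substitution $\sigma\colon X\to T_Y$, with $Y$ finite, such that $\sigma(s)\approx_E\sigma(t)$ for each equation $s\approx t$ in $S$. It is \emph{more general} than a unifier $\tau\colon X\to T_{Y'}$, written $\tau\les\sigma$, if some substitution $\rho\colon Y\to T_{Y'}$ satisfies $\tau(x)\approx_E\rho(\sigma(x))$ for all $x\in X$. It is \emph{strictly more general} if moreover $\sigma\not\les\tau$, and \emph{equivalent} to $\tau$ if moreover $\sigma\les\tau$. Enlarging $Y$ by unused variables gives an equivalent unifier, since $0$ can be substituted for them.

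Let $U(n,X,S)$ be the preordered set of unifiers with $\lvert Y\rvert\leq n$. An element of it is \emph{maximal} if no element of it is strictly more general. The set $U(n,X,S)$ has \emph{nullary type} if one of its elements lies below no maximal element. The unification type for the bounds $m$ and $n$ is the worst type of a non-empty $U(n,X,S)$ with $\lvert X\rvert\leq m$. Nullary is the worst of all types, so the other three (unitary, finitary and infinitary) will not concern us.

\section{{\L}ukasiewicz logic and $\Z$-maps}\label{s:lukasiewicz}

The interval $[0,1]$ is an MV-algebra under $x\oplus y\df\min\{1,x+y\}$ and $\lnot x\df 1-x$, and in it $\lor$ is the maximum. Each term in $k\geq 1$ variables thus defines a function $[0,1]^k\to[0,1]$.

\begin{definition}
A function $f\colon[0,1]^k\to\R$ is a \emph{$\Z$-map} if it is continuous and there is a finite list of affine functions with integer coefficients, called \emph{pieces} of $f$, such that at each point $f$ agrees with one of them. A map into a subset of $\R^l$ is a $\Z$-map if all its coordinates are.
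\end{definition}

Directly from the definition, $\Z$-maps are closed under composition, integer linear combinations, $\min$ and $\max$. They take integer values at the vertices of the cube, so a $\Z$-map between cubes sends vertices to vertices.

\begin{theorem}\label{t:classical}
Let $k\geq 1$.
\begin{enumerate}
\item \textup{(Chang \cite{Chang}; see \cite[Thm.~2.5.3]{CDM}.)} Terms $s,t$ in $k$ variables satisfy $s\approx_E t$ if and only if they define the same function $[0,1]^k\to[0,1]$.
\item \textup{(McNaughton \cite{McNaughton}; see \cite[Thm.~9.1.5]{CDM}.)} The functions $[0,1]^k\to[0,1]$ defined by terms are exactly the $\Z$-maps.
\end{enumerate}
\end{theorem}

By McNaughton's theorem, substitutions correspond to $\Z$-maps between cubes, and substituting terms into terms corresponds to composing maps. The left-hand side of \eqref{eq:problem} equals $1$ exactly on the boundary $\B$ of $[0,1]^2$. Chang's theorem therefore gives the following dictionary.
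\begin{itemize}
\item Up to $\approx_E$, the unifiers of \eqref{eq:problem} in $k$ variables are the $\Z$-maps $[0,1]^k\to\B$. The unifier $\iota$ is the map $t\mapsto(t,0)$.
\item For $\Z$-maps $\eta\colon[0,1]^k\to\B$ and $\theta\colon[0,1]^l\to\B$, we have $\eta\les\theta$ if and only if $\eta=\theta\circ\alpha$ for some $\Z$-map $\alpha\colon[0,1]^k\to[0,1]^l$.
\end{itemize}

\section{Notch lemma}\label{s:notch}

In this section $k\geq 2$. We write $\norm{\cdot}$ for the maximum norm on $\R^k$, $e_1,\dots,e_k$ for the standard basis, and
\[
F\df[0,1]^{k-1}\times\{0\}
\]
for the bottom facet of the cube. Call $p\in F$ \emph{generic} if $1,p_1,\dots,p_{k-1}$ are linearly independent over $\Q$. In that case $p_1,\dots,p_{k-1}$ are irrational, and so lie in $(0,1)$. The non-generic points lie in countably many hyperplanes of $\R^{k-1}\times\{0\}$, so the generic points are dense in $F$.

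The first two lemmas are elementary observations of a familiar kind; the bumps in the first are relatives of the Schauder hats of \cite{CDM}.

\begin{lemma}\label{l:bump}
For every generic $p\in F$ and every $\eps>0$ there is a $\Z$-map $h\colon[0,1]^k\to[0,\eps]$ such that $h(p)>0$, and $h(x)=0$ whenever $\norm{x-p}\geq\eps$.
\end{lemma}

\begin{proof}
The positive integer multiples of an irrational number are dense modulo~$1$ \cite[Thm.~439]{HardyWright}. For each $i<k$, apply this to $p_i$ and to $-p_i$. We obtain affine functions $u_i,v_i\colon\R\to\R$ with integer coefficients, of slopes at least $1$ and at most $-1$ respectively, whose values at $p_i$ lie in $(0,\eps)$. Using $u_i$ for $t\leq p_i$ and $v_i$ for $t\geq p_i$, we see that
\[
\min\{u_i(t),v_i(t)\}<\eps-\lvert t-p_i\rvert\qquad\text{for all }t\in\R.
\]
Define
\[
h(x)\df\max\Bigl\{0,\ \min_{i<k}\min\{u_i(x_i),v_i(x_i)\}-x_k\Bigr\}.
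\]
Then $h(p)>0$. Since $x_k=\lvert x_k-p_k\rvert$ on the cube, $h(x)\leq\max\{0,\eps-\norm{x-p}\}$.
\end{proof}

\begin{lemma}\label{l:affine}
Let $f\colon[0,1]^k\to\R$ be a $\Z$-map and let $p\in F$ be generic. For some $\delta>0$, the set
\[
V\df\{x\in\R^k\mid\norm{x-p}<\delta,\ x_k\geq 0\}
\]
lies in the cube, and $f(x)=a_0+a_1x_1+\dots+a_kx_k$ on $V$ for some $a_0,\dots,a_k\in\Z$.
\end{lemma}

\begin{proof}
Take $\delta$ so small that $V\subseteq[0,1]^k$ and that each piece which differs from $f$ at $p$ differs from $f$ throughout $V$. The other pieces agree with one another at $p$. As $p$ is generic, they can differ only in the coefficient of $x_k$. Hence on $V$ we have
\[
f(x)=a_0+a_1x_1+\dots+a_{k-1}x_{k-1}+c(x)\,x_k
\]
with $a_0,\dots,a_{k-1}\in\Z$ and $c(x)\in\Z$. On the convex set $\{x\in V\mid x_k>0\}$ the function $c$ is continuous, and so it is a constant $a_k$. Where $x_k=0$, the value of $c$ plays no role.
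\end{proof}

We now cut a notch in the cube, by sliding the points under a small bump along a level direction of $f$. This takes the place of the Squeezing lemma of \cite{AS} and its application to the cube.

\begin{lemma}[Notch lemma]\label{l:notch}
Let $f\colon[0,1]^k\to\R$ be a $\Z$-map that is not constant on $F$. Then $f\circ\alpha=f$ for some $\Z$-map $\alpha\colon[0,1]^k\to[0,1]^k$ whose image omits a generic point of $F$.
\end{lemma}

\begin{proof}
As $F$ is connected, $f$ takes a non-integer value on $F$. By continuity and density, it does so at a generic point $p$. Take $\delta$, $V$ and $a_0,\dots,a_k$ from Lemma~\ref{l:affine}. Since $f(p)\notin\Z$ and $p_k=0$, we have $a_j\neq 0$ for some $j$ with $1\leq j<k$. The integer vector
\[
w\df a_j^2\,e_k-a_ja_k\,e_j
\]
satisfies $w_k>0$ and $a_1w_1+\dots+a_kw_k=0$. Let $h$ be given by Lemma~\ref{l:bump} for $p$ and $\eps\df\delta/(1+\norm{w})$, and define a $\Z$-map by
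\[
\alpha(x)\df x+h(x)\,w.
\]

If $h(x)=0$, then $\alpha(x)=x\neq p$. If $h(x)>0$, then $\norm{x-p}<\eps$, so that $\norm{\alpha(x)-p}<\eps+\eps\norm{w}=\delta$, and the last coordinate of $\alpha(x)$ is positive. Thus $\alpha(x)\neq p$, and both $x$ and $\alpha(x)$ lie in $V$, where $f$ is constant in the direction $w$. In either case $\alpha(x)\in[0,1]^k\setminus\{p\}$ and $f(\alpha(x))=f(x)$.
\end{proof}

\section{Universal covering and strictly more general unifiers}\label{s:covering}

Let $\zeta\colon\R\to\B$ be the map of period $4$ that sends $0,1,2,3$ to $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$ and is affine between consecutive integers. It is a covering map, and $\zeta(s)=\zeta(t)$ if and only if $s-t\in 4\Z$. The next lemma goes back to \cite[Lemma~5.3]{MS}; we include its proof.

\begin{lemma}\label{l:lift}
The $\Z$-maps $[0,1]^k\to\B$ are exactly the composites $\zeta\circ f$, where $f\colon[0,1]^k\to\R$ is a $\Z$-map.
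\end{lemma}

\begin{proof}
The cube is simply connected and locally path-connected, so every continuous map $[0,1]^k\to\B$ equals $\zeta\circ f$ for some continuous $f$ \cite[Prop.~1.33]{Hatcher}. It remains to see that a continuous $f$ is a $\Z$-map if and only if $\zeta\circ f$ is. The range of $f$ is covered by finitely many intervals $[j,j+1]$ with $j\in\Z$. On each of them, $\zeta(t)$ is an affine function of $t$ with integer coefficients, and $t$ is an affine function of $\zeta(t)$ with integer coefficients. So a finite list of pieces for $f$ yields such lists for the coordinates of $\zeta\circ f$, and conversely.
\end{proof}

\begin{lemma}\label{l:improve}
Let $k\geq 2$. If a $\Z$-map $\eta\colon[0,1]^k\to\B$ is not constant on $F$, then some $\Z$-map $\theta\colon[0,1]^k\to\B$ is strictly more general than $\eta$.
\end{lemma}

\begin{proof}
Write $\eta=\zeta\circ f$ as in Lemma~\ref{l:lift}. Then $f$ is not constant on $F$, so Lemma~\ref{l:notch} gives a $\Z$-map $\alpha$ with $f\circ\alpha=f$ and a generic point $p$ outside the image of $\alpha$. This image is compact, so its distance from $p$ is positive. Lemma~\ref{l:bump}, with this distance as $\eps$, gives a $\Z$-map $h'$ with $h'(p)>0$ and $h'\circ\alpha=0$. Choose an integer $N$ with $N\,h'(p)>\max f-\min f$, and set
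\[
g\df f+N\,h',\qquad\theta\df\zeta\circ g.
\]
By Lemma~\ref{l:lift}, $\theta$ is a $\Z$-map. From $g\circ\alpha=f$ we get $\theta\circ\alpha=\eta$, and so $\eta\les\theta$.

Suppose that also $\theta=\eta\circ\gamma$ for a $\Z$-map $\gamma\colon[0,1]^k\to[0,1]^k$. Then $g-f\circ\gamma$ is continuous with values in $4\Z$, and hence constant. So any two values of $g$ differ by at most $\max f-\min f$. This contradicts
\[
g(p)-g(\alpha(p))=g(p)-f(p)=N\,h'(p).\qedhere
\]
\end{proof}

\begin{mtheorem}
Let $m,n\in\{2,3,\dots\}\cup\{\aleph_0\}$. If problems may use at most $m$ variables and solutions at most $n$ variables, then the unification type of {\L}ukasiewicz logic is nullary.
\end{mtheorem}

\begin{proof}
The problem \eqref{eq:problem} has $2\leq m$ variables and $\iota$ has $1\leq n$, so it suffices to prove the Fact of Section~\ref{s:introduction}. Take a unifier in at most $n$ variables that is more general than $\iota$. After adding unused variables if necessary, it is a $\Z$-map $\eta\colon[0,1]^k\to\B$ with $k$ finite and $2\leq k\leq n$. There is a $\Z$-map $\beta\colon[0,1]\to[0,1]^k$ with $\eta(\beta(t))=(t,0)$ for all $t$.

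The points $\beta(0)$ and $\beta(1)$ are vertices of the cube at which $\eta$ takes different values. They are joined by a path of edges, so $\eta$ is not constant on some edge. As $k\geq 2$, this edge lies in a facet. Permutations of the coordinates and the reflections $x_i\mapsto 1-x_i$ are $\Z$-maps whose inverses are $\Z$-maps, so composing $\eta$ with them gives an equivalent unifier. We may therefore assume that the facet is $F$. Lemma~\ref{l:improve} now gives a strictly more general unifier in $k\leq n$ variables.
\end{proof}

\end{document}
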